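\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\gotH}{\mathfrak H}
\newcommand{\gotm}{\mathfrak m}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\KS}{\mathrm{KS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Non-vanishing of Poincar\'e Series in the Disc\\ and Their Linear Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ga$ be a Fuchsian group of finite covolume acting on the unit disc. The
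Poincar\'e series $\sum_{\gamma}\gamma(z)^n\gamma'(z)^k$ is trivially zero unless
$n+k$ is divisible by the order of the stabilizer of the centre. We prove that if
$\Ga$ is arithmetic and $k$ is large enough, then no other series vanishes, however
large $n$ may be. The centre is arbitrary and $\Ga$ need not be a congruence group.
The same holds for all triangle groups when the centre is a vertex, and for the
groups uniformizing Teichm\"uller curves when the centre avoids finitely many
orbits. At a CM point of a modular or Shimura curve over $\Q$ we also show that any
$r$ of the non-trivial series are linearly independent once $k$ is large in terms
of $r$.

\medskip\noindent
2020 Mathematics Subject Classification 11F12, 30F35, 11F33
\end{abstract}

\section*{Introduction}

The problem of deciding which Poincar\'e series vanish identically is as old as the
series themselves, \cite{Poi}; see \cite{Hej, Kra} for its history. Let $\Ga$ be a
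Fuchsian group of finite covolume and let $\tau$ be a point of the upper
half-plane. Identify the half-plane with the unit disc so that $\tau$ becomes the
centre. The cusp forms of weight $2k\geq4$ are then spanned by the series
\begin{equation}\label{eq:theta}
  \Theta_{k,n}(z)=\sum_{\gamma\in\Ga}\gamma(z)^n\gamma'(z)^k,\qquad n=0,1,2,\ldots
\end{equation}
If $e$ is the order of the stabilizer of $\tau$, summing first over the stabilizer
shows that $\Theta_{k,n}=0$ unless $e$ divides $n+k$. The question is whether any
other series vanishes.

Estimates which isolate the contribution of the stabilizer give non-vanishing when
the weight or the level is large in terms of $n$, see Mui\'c \cite{Mui} and
O'Sullivan and Risager \cite{OR}, and Rankin \cite{Ran} for the series attached to
a cusp. For a given group and weight such estimates reach only finitely many $n$.
For the modular group in weight $12$, O'Sullivan and Risager also settled all $n$
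at a generic $\tau$ and, by a computation modulo a suitable prime, at several CM
points of small discriminant. The periodicity of Taylor coefficients at CM points,
on which that computation rests, is studied in general in \cite{DG, LS}. As far as
we know, no result covering all $n$ at an arbitrarily prescribed $\tau$ was
available for any group.

We solve the problem in all large weights for every arithmetic group and every
$\tau$. Theorem \ref{th:main} states that there is a $k_0=k_0(\Ga,\tau)$ such that
\begin{equation}\label{eq:main}
  \Theta_{k,n}\neq0\iff e\mid n+k
  \qquad\text{for all $k\geq k_0$ and all $n\geq0$.}
\end{equation}
The group may be cocompact or not, and congruence or not. The theorem also covers
two families which contain non-arithmetic groups: the groups commensurable with a
triangle group, when $\tau$ is a vertex, and those commensurable with the group of
a Teichm\"uller curve, when $\tau$ lies outside finitely many orbits. Some
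restriction on the weight is necessary in general (remark \ref{rem:small}), but
for the modular group at its elliptic points \eqref{eq:main} holds in every weight
in which there are cusp forms (proposition \ref{pr:modular}).

By a formula of Petersson, $\Theta_{k,n}\neq0$ exactly when some cusp form has
non-zero $n$-th derivative at the centre. We reduce these derivatives modulo one
prime $p$ which is ordinary for $\tau$. Modulo $p$ the coordinate $z$ differs by a
M\"obius transformation from a coordinate $s$ of Serre--Tate type, and the forms of
large weight become combinations of $p$ exponentials $\exp(\la s)$. The $n$-th
derivative in $z$ of such an exponential is a Laguerre polynomial in $\la$, and
this polynomial cannot vanish at all the relevant $\la$ (proposition
\ref{pr:laguerre}). The argument works for any M\"obius transformation, so $\tau$
need not be a CM point. Coordinates like $s$ occur in the work of Ihara \cite{Iha}
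and Mochizuki \cite{Moc} on projective structures in characteristic $p$.

We then turn to linear relations. At a CM point the coordinate $z$ is proportional
to the logarithm of the Serre--Tate parameter, not just modulo $p$ but
$p$-adically, \cite{Ka78, Mor}. Combining this with Lenstra's bound \cite{Len} for
the zeros of lacunary polynomials, we prove in theorem \ref{th:indep} that, for
quaternion algebras over $\Q$, the number of terms in the shortest relation among
the series with $e\mid n+k$ tends to infinity with $k$.

Three things are left open. We do not know whether $k_0$ can be chosen
independently of $\tau$. For an arbitrary Fuchsian group we only reduce
\eqref{eq:main} to the existence of ordinary primes (theorem \ref{th:crit}).
Finally, the method says nothing about the series attached to a cusp, and hence
nothing about Lehmer's conjecture.

\paragraph{Notations and Conventions.}
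Throughout, $\Ga$ is a lattice in $\mathrm{PSL}_2(\R)$ and $\tau$ is a point of
the upper half-plane $\gotH$. We let $\Ga$ act on the unit disc through the
coordinate $z=(w-\tau)/(w-\bar\tau)$, $w\in\gotH$. The stabilizer of $0$ consists
of the maps $z\mapsto\zeta z$ with $\zeta^e=1$. We write $X$ for the compactified
quotient. A cusp form $\phi(w)$ of weight $2k$ is identified with the function
$f(z)=\phi(w)(dw/dz)^k$, which satisfies $f(\gamma z)\gamma'(z)^k=f(z)$. The space
of these functions is $S_{2k}(\Ga)$. If $\delta^n$ is the $n$-th iterate of the
Maass operator and $y=\mathrm{Im}\,\tau$, then, \cite[\S5.1]{Zag},
\begin{equation}\label{eq:maass}
  f(z)=(2iy)^k\sum_{n\geq0}(\delta^n\phi)(\tau)\frac{(-4\pi yz)^n}{n!}.
\end{equation}
A prime on a function denotes $d/dz$, and $\partial_t$ denotes $d/dt$. A ring is
finitely generated if it is so as a $\Z$-algebra. The letter $p$ denotes an odd
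prime and $\F$ an algebraic closure of $\F_p$.

\section{Poincar\'e series and Taylor coefficients}

\subsection{Petersson's formula.}
For $k\geq2$ the series \eqref{eq:theta} converges to a cusp form. If
$f\in S_{2k}(\Ga)$, then $|f(z)|(1-|z|^2)^k$ is bounded. Unfolding the Petersson
product gives, with $dA$ the Euclidean area, \cite{Pet},
\begin{equation}\label{eq:pet}
  \langle f,\Theta_{k,n}\rangle
  =\int_{|z|<1}f(z)\bar z^n(1-|z|^2)^{2k-2}\,dA
  =\frac{\pi\,(2k-2)!}{(n+2k-1)!}\,f^{(n)}(0).
\end{equation}
Hence $\Theta_{k,n_1},\ldots,\Theta_{k,n_r}$ are linearly independent if and only
if the linear forms $f\mapsto f^{(n_i)}(0)$ on $S_{2k}(\Ga)$ are.

\subsection{Algebraic parameters.}
Let $\calA\subset\C[[z]]$ be the ring of series which are algebraic over the field
$\C(X)\subset\C((z))$. It depends only on $\tau$ and on the commensurability class
of $\Ga$. An \emph{algebraic parameter} is a $t\in\calA$ with $t(0)=0$ and
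$t'(0)\neq0$. Every element of $\calA$ is then a power series in $t$ which is
algebraic over $\C(t)$. By Eisenstein's theorem, its coefficients lie in a finitely
generated subring of $\C$.

\begin{lem}\label{le:supply}
There are an algebraic parameter $t\in z\,\C[[z^e]]$, a finitely generated ring
$R_0\subset\C$ and an integer $k_1\geq2$ with the following property. If $j\geq0$,
$k\geq(j+1)k_1$ and $e\mid j+k$, then $S_{2k}(\Ga)$ contains a form
$$
  h_{k,j}(t)\,(t')^k\qquad\text{with}\qquad h_{k,j}\in t^jR_0[[t^e]]^\times.
$$
\end{lem}

\begin{proof}
A form of weight $2k$ lies in $z^{b}\C[[z^e]]$, where $0\leq b<e$ and
$e\mid b+k$. The space $S_{2k}(\Ga)$ is the space of sections of a line bundle on
$X$, and a section vanishing to order $i$ at the image of $\tau$ is a form of order
$b+ei$ at $z=0$. The degree of the bundle tends to infinity with $k$. Choose a
multiple $k_1\geq2$ of $e$ such that the bundle is very ample for all $k\geq k_1$.

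There are then forms $g_0,g_1\in S_{2k_1}(\Ga)$ of orders $0$ and $e$ at $z=0$. For
each $a$ with $k_1\leq a<2k_1$ there is also a form $f_a\in S_{2a}(\Ga)$ of order
less than $e$. Put $x=g_1/g_0$ and $t=x^{1/e}$. If $f\in S_{2k}(\Ga)$, then
$f/(x')^k\in\C(X)$, so $f/(t')^k\in\calA$. Let $R_0$ contain the coefficients of
the finitely many series $g_0/(t')^{k_1}$ and $f_a/(t')^a$ in $t$, and the inverses
of their leading coefficients.

Given $k$ and $j$, write $k=a+mk_1$ with $k_1\leq a<2k_1$, and $j=b+ei$. Then
$i\leq j\leq m$, and $f_ag_0^{m-i}g_1^i$ is the required form.
\end{proof}

\section{Reduction modulo $p$}

\subsection{Hurwitz series.}
For a ring $R$ let $H_R$ be the ring of Hurwitz series $\sum_n c_nz^n/n!$ with
$c_n\in R$. In positive characteristic the $z^n/n!$ are formal divided powers. We
call $c_n$ the $n$-th coefficient. A series is a unit if $c_0$ is a unit, and
$d/dz$ acts by shifting the coefficients. A homomorphism $R\to\F$ induces a
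homomorphism $H_R\to H_\F$ commuting with $d/dz$.

Let $t\in H_R$ with $t(0)=0$ and $t'(0)\in R^\times$. Then
$\partial_t=(t')^{-1}d/dz$ is a derivation of $H_R$. The sequences
$(\partial_t^nf(0))_n$ and $(f^{(n)}(0))_n$ are related by a triangular matrix over
$R$ with units on the diagonal. So a Hurwitz series in $z$ is the same thing as a
Hurwitz series in $t$. In particular $R[[t]]\subset H_R$ when $R\subset\C$.

Now let $t$ be an algebraic parameter. A finitely generated ring $R\subset\C$ is
\emph{adapted} to $t$ if $1/2\in R$, $t\in H_R$ and $t'(0)\in R^\times$.

\begin{lem}
Adapted rings exist.
\end{lem}

\begin{proof}
For a non-constant $x\in\C(X)$ the Schwarzian derivative $\{z,x\}$ lies in
$\C(X)$. By the chain rule $\{z,t\}\in\calA$. Thus $\{z,t\}\in R[[t]]$ for some
finitely generated $R$ containing $1/2$. We have $z=y_1/y_0$ for two solutions of
$\partial_t^2y+\frac12\{z,t\}y=0$ with $y_0(0)=1$ and $y_1(0)=0$. Adjoin
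$\partial_ty_0(0)$ and $\partial_ty_1(0)^{\pm1}$ to $R$. Differentiating the
equation repeatedly shows that $y_0$ and $y_1$ are Hurwitz series in $t$ over $R$.
So is $z$, and its first coefficient is a unit. The remark above, with $z$ and $t$
exchanged, gives $t\in H_R$.
\end{proof}

\subsection{Ordinary reductions.}
A \emph{reduction} of an adapted ring $R$ is a homomorphism $R\to\F$. We use the
same letter for a series and for its image in $H_\F$. In $H_\F$ we have $t^p=0$.
The subalgebra
$$
  B=\F[t]=\ker\partial_t^p\subset H_\F
$$
has basis $1,t,\ldots,t^{p-1}$. A series $\sum a_jt^j\in R[[t]]$ reduces to
$\sum_{j<p}a_jt^j\in B$.

\begin{dfn}
A reduction is \emph{ordinary} if there is a $c\in\F$ such that the element
$s=z/(1+cz)$ of $H_\F$ satisfies
$$
  \partial_ts\in B\qquad\text{and}\qquad s\notin B.
$$
The pair $(\Ga,\tau)$ is \emph{of ordinary type} if every ring adapted to $t$ has
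an ordinary reduction.
\end{dfn}

An ordinary reduction remains ordinary on an adapted subring. So in checking the
definition we are free to enlarge $R$. If $t_1$ is another algebraic parameter,
then $t_1\in tR[[t]]^\times$ for $R$ large. In that case $\F[t_1]=B$, and
$\partial_{t_1}$ differs from $\partial_t$ by a unit of $B$. Therefore being of
ordinary type does not depend on $t$, and depends on $\Ga$ only up to
commensurability.

Fix an ordinary reduction and put $\partial_s=(1+cz)^2d/dz$. For $\la\in\F$ let
$\exp(\la s)$ be the unique element $f\in H_\F$ with $\partial_sf=\la f$ and
$f(0)=1$.

\begin{lem}\label{le:exp}
There is an $A\in\F^\times$ such that the elements $\exp(\la s)$ with
$\la^p=A\la$ form a basis of $B$.
\end{lem}

\begin{proof}
The element $\partial_ts$ is a unit of $B$. So
$\partial_s=(\partial_ts)^{-1}\partial_t$ preserves $B$ and generates the free
$B$-module of its derivations. Hence $\partial_s^p=A\partial_s$ on $B$ for some
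$A\in B$. Since $\partial_s^p$ commutes with $\partial_s$, we get $\partial_sA=0$,
that is $A\in\F$.

Suppose that $A=0$. Then $\partial_s$ is nilpotent on $B$ with one-dimensional
kernel $\F$, so it has a single Jordan block, of size $p$. Therefore
$\partial_sb=1$ for some $b\in B$. Then $s-b$ is constant, contrary to $s\notin B$.
Thus $A\neq0$, and $\partial_s$ is diagonalizable on $B$ with eigenvalues among the
$p$ distinct roots of $\la^p=A\la$. Each eigenspace has dimension at most one, so
every root occurs.
\end{proof}

\subsection{Laguerre polynomials.}

\begin{pro}\label{pr:laguerre}
For an ordinary reduction and any integers $k\geq1$ and $n\geq0$, there is a $j$
with $0\leq j<p$ such that the $n$-th coefficient of $t^j(t')^k\in H_\F$ is not
zero.
\end{pro}

\begin{proof}
Since $s'/t'=\partial_ts\in B^\times$, we have $B\,(t')^k=B\,(s')^k$. By lemma
\ref{le:exp} this space contains $\exp(\la s)(s')^k$ whenever $\la^{p-1}=A$. It is
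enough to show that one of these $p-1$ elements has non-zero $n$-th coefficient.

The binomial theorem gives the following identity of Hurwitz series over the
polynomial ring $\Z[\la,c]$:
$$
  \exp\Big(\frac{\la z}{1+cz}\Big)(1+cz)^{-2k}
  =\sum_{n\geq0}\Big(\sum_{i=0}^n a_{n,i}\la^{n-i}\Big)\frac{z^n}{n!},
$$
where
$$
  a_{n,i}=(-c)^i\binom ni(2k+n-1)(2k+n-2)\cdots(2k+n-i).
$$
Specialize it to $\F$. A product of $p$ consecutive integers is divisible by $p$,
so $a_{n,i}=0$ for $i\geq p$. For $\la\neq0$ the $n$-th coefficient of
$\exp(\la s)(s')^k$ is therefore $\la^n\Pi(1/\la)$, where
$$
  \Pi(Y)=1+a_{n,1}Y+\cdots+a_{n,p-1}Y^{p-1}.
$$
If this vanishes for all $\la$ with $\la^{p-1}=A$, then $\Pi(Y)=1-AY^{p-1}$. As
$p\geq3$, we get $a_{n,1}=-cn(2k+n-1)=0$. But $a_{n,p-1}$ is a multiple of
$cn(2k+n-1)$, because $(p-1)!$ is invertible. Hence $A=0$, a contradiction.
\end{proof}

\begin{thm}\label{th:crit}
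If $(\Ga,\tau)$ is of ordinary type, then \eqref{eq:main} holds for some $k_0$.
\end{thm}

\begin{proof}
Take $t$, $R_0$ and $k_1$ from lemma \ref{le:supply}. Choose an adapted ring
$R\supseteq R_0$ and an ordinary reduction of it, of characteristic $p$. Put
$k_0=pk_1$, and let $k\geq k_0$ and $e\mid n+k$.

Let $J$ be the set of $j$ with $0\leq j<p$ and $e\mid j+k$. The cusp forms
$h_{k,j}(t)(t')^k$ with $j\in J$ lie in $H_R$. By triangularity, their reductions
span the same space as the $t^j(t')^k$ with $j\in J$. Now
$t^j(t')^k\in z^j\C[[z^e]]$, so the index $j$ given by proposition
\ref{pr:laguerre} is congruent to $n$ modulo $e$, and belongs to $J$. Thus one of
these cusp forms $f$ has $f^{(n)}(0)$ non-zero in $\F$, and hence in $\C$. By
\eqref{eq:pet}, $\Theta_{k,n}\neq0$.
\end{proof}

\section{Existence of ordinary reductions}

\subsection{A criterion.}
Let $t$ be an algebraic parameter and $R$ an adapted ring. Suppose that $z$ is the
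quotient $y_1/y_0$ of two solutions of an equation
\begin{equation}\label{eq:ode}
  \partial_t^2y+a_1\partial_ty+a_0y=0,\qquad a_0,a_1\in R[[t]].
\end{equation}
We normalize $y_0(0)=1$, and note that $y_1(0)=0$. After enlarging $R$ we have
$y_0,y_1\in H_R$. For any reduction, $y_0$ and $y_1$ give a basis of the space
$\mathrm{Sol}$ of solutions in $H_\F$. The operator $\partial_t^p$ is a derivation
of $H_\F$ which kills $B$ and commutes with $\partial_t$, so it acts on
$\mathrm{Sol}$. This is the description of the $p$-curvature by Hurwitz series used
in \cite{BCS}.

\begin{lem}\label{le:pcurv}
If $\partial_t^p$ is nilpotent on $\mathrm{Sol}$ and $\partial_t^py_1(0)\neq0$,
then the reduction is ordinary.
\end{lem}

\begin{proof}
Write $\partial_t^py_1=\alpha(y_0+cy_1)$ with $\alpha\in\F^\times$ and $c\in\F$. By
nilpotence $\partial_t^p$ kills the unit $y_0+cy_1$. So
$s=y_1/(y_0+cy_1)=z/(1+cz)$ satisfies $\partial_t^ps=\alpha$. It follows that
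$s\notin B$ and $\partial_t^p(\partial_ts)=0$.
\end{proof}

\subsection{Triangle groups.}

\begin{pro}\label{pr:triangle}
If $\Ga$ is a hyperbolic triangle group and $\tau\in\gotH$ is a vertex of the
triangle, then $(\Ga,\tau)$ is of ordinary type.
\end{pro}

\begin{proof}
Let the angles be $\pi/l$, $\pi/l_1$, $\pi/l_2$, where $2\leq l<\infty$ belongs to
$\tau$ and $l_1,l_2\leq\infty$. Put
$$
  \alpha=\frac12\Big(1-\frac1l-\frac1{l_1}+\frac1{l_2}\Big),\qquad
  \beta=\frac12\Big(1-\frac1l-\frac1{l_1}-\frac1{l_2}\Big).
$$
Then $0<\beta\leq\alpha<1-1/l$. Let $x$ be the Hauptmodul with values $0,1,\infty$
at the vertices. By Schwarz's theorem, $z$ is a quotient of solutions of the
hypergeometric equation in $x$ with parameters $(\alpha,\beta;1-1/l)$. In the
algebraic parameter $t=x^{1/l}$ this equation reads
$$
  \partial_t^2y=t^{l-2}(t\partial_t+l\alpha)(t\partial_t+l\beta)y.
$$
It has the form \eqref{eq:ode} after division by $1-t^l$. The numbers
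$c_m=\partial_t^my(0)$ vanish for $2\leq m<l$ and satisfy
\begin{equation}\label{eq:rec}
  c_{m+l}=\frac{(m+l-2)!}{m!}\,(m+l\alpha)(m+l\beta)\,c_m.
\end{equation}

An adapted ring has reductions in every large characteristic. Choose $p\equiv1$
modulo a common denominator of $\alpha$, $\beta$ and $1/l$, and write $p=1+lM$.

Consider the solution with $(c_0,c_1)=(0,1)$, which is a unit multiple of $y_1$.
Its coefficient $c_p$ is obtained from \eqref{eq:rec} with $m=1+li$ and
$0\leq i<M$. The factorials are prime to $p$. The factor $m+l\alpha$ vanishes
modulo $p$ only if $i\equiv(p-1)(\alpha+1/l)$, and this integer lies strictly
between $M$ and $p-1$. The same holds for $\beta$. So $c_p\neq0$ in $\F$. Also
$c_{p+1}=0$, since $p+1\not\equiv1\bmod l$.

For the solution with $(c_0,c_1)=(1,0)$ only indices divisible by $l$ occur. So
$c_p=0$, and $c_{p+1}=0$ if $l>2$. If $l=2$, then
$c_{p+1}=\prod_{i=0}^M4(i+\alpha)(i+\beta)$. This is zero in $\F$, because of the
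factor with $i=(p-1)\alpha<M$.

Thus $\partial_t^p$ kills the second solution and maps the first to a non-zero
multiple of the second. Lemma \ref{le:pcurv} applies.
\end{proof}

\subsection{Families of abelian varieties.}
Let $\Ga_1$ be a torsion-free group commensurable with $\Ga$, let
$Y=\Ga_1\backslash\gotH$ and let $x\in Y$ be the image of $\tau$. Suppose that $Y$
carries a polarized abelian scheme of relative dimension $[E:\Q]$, with an action
of an order in a number field $E$. Its first de Rham cohomology is a sum
$\calH=\bigoplus_\si\calH_\si$ of connections of rank two, indexed by the
embeddings $\si\colon E\to\C$. Let $\Fil=\bigoplus_\si\Fil_\si$ be the Hodge
subbundle. We call $\si$ \emph{indefinite} if $\Fil_\si$ has rank one. Choose a
local parameter $t\in\calO_{Y,x}$. The Gauss--Manin operator
$\nabla=\nabla(\partial_t)$ induces the Kodaira--Spencer maps
$\KS_\si\colon\Fil_\si\to\calH_\si/\Fil_\si$.

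We assume that there is an indefinite $\si_0$ whose period map
$\gotH\to\mathbb P^1(\C)$ is a M\"obius transformation. Then
$\KS_{\si_0}(x)\neq0$. If $\om$ generates $\Fil_{\si_0}$ near $x$, then $\om$ and
$\nabla\om$ form a basis of $\calH_{\si_0}$. The periods of $\om$ satisfy an
equation \eqref{eq:ode} with $a_0,a_1\in\calO_{Y,x}$, and $z$ is a quotient of two
of its solutions.

Given an adapted ring $R$, enlarge it so that all these data are defined over $R$
on a smooth neighbourhood of $x$. We also require that $R$ contain every
$\si(\calO_E)$, and that the discriminant of the order and all the non-zero
$\KS_\si(x)$ be invertible over $R$.

For a reduction of $R$, consider the fibres at $x$ over $\F$. Frobenius and
Verschiebung give semilinear maps $\Phi\colon\calH/\Fil\to\calH$ and
$V\colon\calH\to\Fil$. The map $\Phi$ is injective and its image is $\ker V$. The
map $V$ sends $\calH_{\si_0}$ into $\Fil_{\si_1}$, where $\si_1$ is determined by
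$\si_1(a)^p=\si_0(a)$ in $\F$ for all $a\in\calO_E$.

\begin{lem}\label{le:katz}
If $V\om\neq0$, $\si_1$ is indefinite and $\KS_{\si_1}(x)\neq0$, then the
reduction is ordinary.
\end{lem}

\begin{proof}
By Katz's theorem \cite[Theorem 3.2]{Ka72}, the $p$-curvature $\psi=\nabla^p$ is
given at $x$ by $\psi=\pm\,\Phi\circ\KS\circ V$. Hence $\psi^2=0$, and $\psi\om$ is
a non-zero element of $\ker V$. Since $\om\notin\ker V$, the vector $\psi\om$ is
not a multiple of $\om$.

Attach to $y\in\mathrm{Sol}$ the linear form on the fibre of $\calH_{\si_0}$ which
sends $\om$ to $y(0)$ and $\nabla\om$ to $\partial_ty(0)$. It sends $\nabla^m\om$
to $\partial_t^my(0)$ for all $m$, because $\om$ and $y$ satisfy the same equation.
So $\partial_t^p$ on $\mathrm{Sol}$ is the transpose of $\psi$, and is nilpotent.
The form attached to $y_1$ has kernel $\F\om$, whence $\partial_t^py_1(0)\neq0$.
Lemma \ref{le:pcurv} applies.
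\end{proof}

To produce reductions, choose a homomorphism from $R$ to a number field $K$. The
fibre at $x$ specializes to an abelian variety $\mathbf A$ over $K$. The $\si$
become the embeddings of $E$ in $K$, and the ranks of the $\Fil_\si$ do not change.
All but finitely many primes $v$ of $K$ give a reduction of $R$. The next proof
adapts the argument of Serre and Ogus for the existence of ordinary primes,
cf.\ \cite{Ogu}.

\begin{pro}\label{pr:arith}
If $\Ga$ is arithmetic, then $(\Ga,\tau)$ is of ordinary type for every $\tau$.
\end{pro}

\begin{proof}
The group $\Ga$ is commensurable with the norm one group of an order in a
quaternion algebra $D$ over a totally real field, split at exactly one real place.
Choose a CM quadratic extension $E\subset D$ of the centre. The reduced norm is a
hermitian form on the two-dimensional $E$-space $D$. It is indefinite only at the
split place, and its special unitary group is the norm one group of $D$. Shimura's
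construction \cite{Shi} gives, for a suitable $\Ga_1$, an abelian scheme as above.
Its only indefinite embeddings are $\si_0$ and $\bar\si_0$, and the Rosati
involution induces complex conjugation on $E$.

Let $v$ be a large prime of $K$ of degree one, lying over $p$. Then $p$ splits
completely in $E$ and $\si_1=\si_0$. By lemma \ref{le:katz} it is enough to find
one such $v$ with $V\om\neq0$. Suppose that there is none.

Let $T^2-aT+d\in\calO_E[T]$ be the characteristic polynomial over $E$ of the
Frobenius endomorphism $\pi$ of $\mathbf A\bmod v$. It is the same in $\ell$-adic
and in crystalline cohomology. The Rosati involution sends $\pi$ to $p/\pi$, so
$\bar a=pa/d$ and $\bar d=p^2/d$. Hence $\eta=a^2/d$ satisfies $\bar\eta=\eta$ and
is integral away from $p$. By Weil's theorem all its conjugates have absolute value
at most $4$.

We claim that $\eta$ is also integral above $p$. The crystalline cohomology is a
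sum of $\pi$-stable $\Z_p$-modules $M_\si$ of rank two. We have
$pM_\si\subseteq\pi M_\si$, and the kernel of $\pi$ on $M_\si/pM_\si$ is
$\Fil_\si$. If $\si$ is not indefinite, then $\pi$ or $\pi/p$ is an automorphism of
$M_\si$, so $\si(\eta)\in\Z_p$. On $M_{\si_0}$ the determinant of $\pi$ has
valuation one. Since $V\om=0$, the image of $\pi$ modulo $p$ is the line
$\Fil_{\si_0}$, which is also its kernel. So $p\mid\si_0(a)$ and
$\si_0(\eta)\in\Z_p$. Finally $\bar\si_0(\eta)=\si_0(\eta)$. This proves the claim.
Thus $\eta$ lies in a finite set independent of $v$.

Primes of degree one have density one. By Chebotarev's theorem, the continuous
function $\mathrm{tr}^2/\det$ takes finitely many values on the image of the Galois
group of $K$ in $\mathrm{GL}_2(E\otimes\Q_\ell)$. After a finite extension of $K$
it is identically $4$. The projective image then consists of unipotent elements.
The representation is semisimple by Faltings \cite{Fal}, so by Kolchin's theorem it
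is scalar. By Faltings' theorem on endomorphisms, the commutant of $E$ in
$\mathrm{End}(\mathbf A)\otimes\Q$ has dimension $4$ over $E$. It is therefore the
whole algebra $\mathrm{End}_EH_1(\mathbf A(\C),\Q)$, and acts irreducibly on the
$\si_0$-part of the cohomology. But it preserves the line $\Fil_{\si_0}$. This is a
contradiction.
\end{proof}

\begin{pro}\label{pr:teich}
If $\Ga$ uniformizes a Teichm\"uller curve, then $(\Ga,\tau)$ is of ordinary type
for all $\tau$ outside finitely many $\Ga$-orbits.
\end{pro}

\begin{proof}
By M\"oller's theorem \cite{Mol}, over a suitable $Y$ the family of Jacobians has
an isogeny factor with real multiplication by the trace field $E$, and one
$\calH_{\si_0}$ is the uniformizing connection. As $E$ is totally real, every $\si$
is indefinite. The curve $Y$ has cusps, so the monodromy of $\calH_{\si_0}$
contains non-trivial unipotent elements. The same then holds for its Galois
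conjugates $\calH_\si$, and so no period map is constant. Hence, outside a finite
set of points $x\in Y$, we have $\KS_\si(x)\neq0$ for all $\si$.

For such an $x$, lemma \ref{le:katz} applies at any large prime $v$ with
$V\om\neq0$. Suppose that $V\om=0$ for almost all $v$. Modulo $v$ we have
$\om(\xi^{[p]})=(V\om)(\xi)^p=0$ for every invariant vector field $\xi$ on
$\mathbf A$. So the Lie subalgebra
$$
  \{(\xi,\om(\xi))\}\subset\mathrm{Lie}(\mathbf A\times\mathbb G_a)
$$
is closed under $p$-th powers modulo almost all $v$. By Bost's theorem
\cite[Theorem 2.3]{Bos}, a subalgebra with this property is the Lie algebra of a
connected algebraic subgroup. That subgroup is isogenous to $\mathbf A$, hence
proper, and so it maps trivially to $\mathbb G_a$. This forces $\om=0$, a
contradiction.
\end{proof}

Being of ordinary type is invariant under commensurability. So theorem
\ref{th:crit} and propositions \ref{pr:triangle}, \ref{pr:arith} and
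\ref{pr:teich} together prove our main result.

\begin{thm}\label{th:main}
Assume one of the following:
\begin{enumerate}
  \item $\Ga$ is an arithmetic Fuchsian group and $\tau\in\gotH$ is arbitrary;
  \item $\Ga$ is commensurable with a triangle group and $\tau\in\gotH$ is a vertex
        of the triangle;
  \item $\Ga$ is commensurable with the group uniformizing a Teichm\"uller curve
        and $\tau$ lies outside a certain finite union of $\Ga$-orbits.
\end{enumerate}
Then there is a $k_0$ such that, for all $k\geq k_0$ and all $n\geq0$, the series
$\Theta_{k,n}$ vanishes identically if and only if $e\nmid n+k$.
\end{thm}

\subsection{The modular group.}
Let $\Ga=\mathrm{PSL}_2(\Z)$. Put $P=E_2-3/(\pi\,\mathrm{Im}\,w)$, $Q=E_4$, $S=E_6$
and $g=Q^3-S^2$. The Maass operator acts on the polynomial ring
$\Z[\frac16][P,Q,S]$ as Ramanujan's derivation, \cite[\S5]{Zag}:
$$
  \delta P=\frac{P^2-Q}{12},\qquad \delta Q=\frac{PQ-S}3,\qquad
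  \delta S=\frac{PS-Q^2}2,\qquad \delta g=Pg.
$$

\begin{rem}\label{rem:small}
\rm In theorem \ref{th:main} the condition $k\geq k_0$ cannot be replaced by
$S_{2k}(\Ga)\neq0$. Indeed $\delta^2g=(13P^2-Q)g/12$. On the imaginary axis
$13P^2-Q$ is real, negative at $i$ and positive near $i\infty$. At a zero $\tau$
between these we have $e=1$ and $\Theta_{6,2}=0$.
\end{rem}

At the elliptic points no weight is exceptional. The case $k=6$ of the following
statement is due to O'Sullivan and Risager \cite{OR}.

\begin{pro}\label{pr:modular}
Let $\tau=i$ or $\tau=\exp(2\pi i/3)$, and let $k\geq6$, $k\neq7$. Then
$\Theta_{k,n}\neq0$ if and only if $e\mid n+k$.
\end{pro}

\begin{proof}
By \eqref{eq:maass}, \eqref{eq:pet} and homogeneity, we need a cusp form $\phi$ of
weight $2k$ such that the polynomial $\delta^n\phi$ does not vanish at
$(P,Q,S)=(0,1,0)$ in the first case, and at $(0,0,1)$ in the second.

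Let $\tau=i$, so that $e=2$. The ideal $(5,Q-1,S-P)$ is stable under $\delta$. In
the quotient $\F_5[P]$ we have $g=1-P^2$ and $\delta P=3(P^2-1)$. This gives
$$
  \delta^2g=(4P^2+2)g,\qquad\delta^3g=(3P^3+3P)g,\qquad\delta^4g=g.
$$
So $\delta^ng$ is non-zero at $P=0$ for every even $n$. For even $k$ take
$\phi=gQ^{(k-6)/2}$, which reduces to $g$. For odd $k$ take $\phi=gSQ^{(k-9)/2}$,
which reduces to $\delta g$.

Let $\tau=\exp(2\pi i/3)$, so that $e=3$. The ideal $(7,S-1,P-Q^2)$ is stable under
$\delta$. In the quotient $\F_7[Q]$ we have $g=Q^3-1$, $\delta Q=5g$ and
$$
  \delta(Q^mg)=\big((5m+1)Q^{m+2}+2mQ^{m-1}\big)g.
$$
It follows that $\delta^3g=g$. Hence the derivations $\delta^7$ and $\delta$ agree
on $Q$, and so they are equal. According as $k\equiv0$, $1$ or $2\bmod3$, take for
$\phi$ the product of a power of $S$ with $g$, $Q^2g$ or $Qg$. The first two reduce
to $g$ and $\delta g$, and are settled by $\delta^3g=g$. For the third it is enough
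to check $n=1$ and $n=4$. For $n=1,2,3$ the quotients $\delta^n(Qg)/g$ are
$$
  6Q^3+2,\qquad5Q^5+3Q^2,\qquad4Q^7+6Q^4+5Q,
$$
and the next one has constant term $3$.
\end{proof}

\section{Linear relations}

In this section $\Ga$ is commensurable with the norm one group of an order in an
indefinite quaternion algebra over $\Q$, which may be $\mathrm M_2(\Q)$, and $\tau$
is a CM point. We write $\calO$ for the ring of integers of $\C_p$ and $\gotm$ for
its maximal ideal.

\subsection{The Serre--Tate parameter.}
We use the following result of Mori \cite[\S3.2]{Mor}, which builds on Katz's
comparison of the complex and $p$-adic Maass operators \cite{Ka78}. Consider the
modular or Shimura curve of level $\Ga_1(N)$, with $N>3$ prime to the discriminant,
and its point $x$ defined by $\tau$. Let $p$ be a large prime which splits in the
CM field and in a fixed auxiliary real quadratic field, and embed $\overline\Q$ in
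$\C_p$. Then the completion of the integral model along $x$ has, over $\calO$, a
Serre--Tate coordinate $u$. Put $U=\log(1+u)$. There are non-zero periods
$\Omega_\infty$ and $\Omega_p$ such that a $p$-integral algebraic form $\phi$ of
weight $2k$ has, in the canonical trivialization, the expansion
\begin{equation}\label{eq:st}
  \sum_{n\geq0}\Omega_p^{2k+2n}\,
  \frac{(\delta^n\phi)(\tau)}{\Omega_\infty^{2k+2n}}\,\frac{U^n}{n!}\in\calO[[u]].
\end{equation}
The numbers $(\delta^n\phi)(\tau)/\Omega_\infty^{2k+2n}$ are algebraic.

\begin{pro}\label{pr:st}
Let $t$ be an algebraic parameter and $R_0\subset\C$ a finitely generated ring.
There are a prime $p$, an identification $\C\simeq\C_p$ under which
$R_0\subset\calO$, and an $\Omega\in\C_p^\times$ such that
$$
  t\in u\,\calO[[u]]^\times,\qquad\text{where }u=\exp(\Omega z)-1.
$$
\end{pro}

\begin{proof}
Choose algebraic forms $\phi_0$ and $\phi_1$ of level $\Ga_1(N)$ and of the same
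even weight, such that $\phi_0(\tau)\neq0$ and $t_1=\phi_1/\phi_0$ is a local
parameter at $x$. Enlarge $R_0$ so that $t\in t_1R_0[[t_1]]^\times$. By Noether
normalization, for every large $p$ there is an isomorphism $\C\simeq\C_p$ carrying
$R_0$ into $\calO$. For large $p$, moreover, the two forms are $p$-integral and
$t_1$ is a parameter along $x$ in the integral model. Choose such a $p$ satisfying
the splitting conditions above. Then $t_1\in u\,\calO[[u]]^\times$ as a function of
the Serre--Tate coordinate. By \eqref{eq:maass} and \eqref{eq:st}, the expansion of
$t_1$ in $z$ is obtained from its expansion in $U$ by putting $U=\Omega z$, where
$\Omega=-4\pi y\,\Omega_\infty^2/\Omega_p^2$.
\end{proof}

\subsection{Lacunary polynomials.}
Lenstra \cite{Len} proved that there is a bound $C=C(p,r)$ with the following
property. A non-zero polynomial over $\C_p$ with at most $r$ terms has at most $C$
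zeros, counted with multiplicity, in the disc $|\la-1|\leq1/p$. For
$\varphi\in\C_p[\la]$ put $\|\varphi\|=\max_{\la\in\Z_p}|\varphi(\la)|$.

\begin{lem}\label{le:lac}
There is an integer $\nu=\nu(p,r)$ such that every $\varphi\in\C_p[\la]$ with at
most $r$ terms and $\|\varphi\|=1$ satisfies
$\varphi(\la+p^\nu)\equiv\varphi(\la)\bmod\gotm$ for all $\la\in\Z_p$.
\end{lem}

\begin{proof}
Choose $h$ with $p^h>C$ and put $\nu=r+hC+1$. We may assume that
$\varphi_1=\varphi-\varphi(0)$ is not zero.

The Newton polygon of $\varphi_1$ has at most $r-1$ finite slopes. So for some
$0\leq j<r$ a single term of $\varphi_1$ dominates at $\la=p^j$. As
$|\varphi_1(p^j)|\leq1$, every term has absolute value at most $1$ there. Hence
$|\varphi_1(\la)|<1$ for $|\la|\leq p^{-r}$. This proves the congruence for such
$\la$.

Now let $\la\in\Z_p$ with $|\la|>p^{-r}$. Let $W\subset\C_p$ be the closed disc
about $\la$ of radius $\rho=|\la|/p\geq p^{-r}$. Rescaling the variable shows that
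$\varphi$ has at most $C$ zeros in $W$. The set $W\cap\Z_p$ meets $p^h$ disjoint
closed discs of radius $p^{-h}\rho$. So it contains a point $\la_0$ at distance
more than $p^{-h}\rho$ from all the zeros. Factoring $\varphi$ gives
$\sup_W|\varphi|\leq p^{hC}|\varphi(\la_0)|\leq p^{hC}$. Therefore
$$
  |\varphi(\la+p^\nu)-\varphi(\la)|\leq p^{-\nu}\rho^{-1}\sup_W|\varphi|
  \leq p^{-\nu+r+hC}<1.\qedhere
$$
\end{proof}

\begin{thm}\label{th:indep}
Let $\Ga$ be commensurable with the norm one group of an order in an indefinite
quaternion algebra over $\Q$, and let $\tau$ be a CM point. For every $r\geq1$
there is a $k_0(r)$ with the following property. If $k\geq k_0(r)$ and
$n_1,\ldots,n_r$ are distinct non-negative integers with $e\mid n_i+k$, then
$\Theta_{k,n_1},\ldots,\Theta_{k,n_r}$ are linearly independent.
\end{thm}

\begin{proof}
Take $t$, $R_0$ and $k_1$ from lemma \ref{le:supply}, then $p$ and $\Omega$ from
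proposition \ref{pr:st}, and $\nu$ from lemma \ref{le:lac}. Put $k_0(r)=p^\nu k_1$
and $U=\Omega z$. Suppose that the series are dependent for some $k\geq k_0(r)$. By
\eqref{eq:pet} there is a non-zero polynomial $\varphi=\sum_ia_i\la^{n_i}$ such
that $\varphi(\partial_U)f$ vanishes at $0$ for every $f\in S_{2k}(\Ga)$. Scale it
so that $\|\varphi\|=1$.

Let $\Delta$ be the difference operator
$\Delta\varphi(\la)=\varphi(\la+1)-\varphi(\la)$. Since $u=\exp(U)-1$, we have
$$
  \big(\varphi(\partial_U)u^m\big)(0)=(\Delta^m\varphi)(0).
$$
These are the Mahler coefficients of $\varphi$. They lie in $\calO$, and one of
them is a unit. Modulo $p$, the operator $\Delta^{p^\nu}$ is the difference
operator with step $p^\nu$. So by lemma \ref{le:lac} the coefficients with
$m\geq p^\nu$ lie in $\gotm$.

By proposition \ref{pr:st} we have $\calO[[t]]=\calO[[u]]$, the series $t$ and $u$
generate the same ideal, and $\partial_Ut=(1+u)\,dt/du$ is a unit. Hence the linear
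form
$$
  L\colon\calO[[t]]\longrightarrow\calO,\qquad
  L(h)=\Big(\varphi(\partial_U)\big(h\,(\partial_Ut)^k\big)\Big)(0),
$$
is surjective and maps $t^{p^\nu}\calO[[t]]$ into $\gotm$.

Let $0\leq j<p^\nu$. If $e\nmid j+k$, then $L(t^j)=0$, because
$t^j(t')^k\in z^j\C[[z^e]]$ and no $n_i$ is congruent to $j$ modulo $e$. If
$e\mid j+k$, then $L(h_{k,j})=0$, because $h_{k,j}(t)(t')^k$ is a cusp form. These
$p^\nu$ series have orders $0,1,\ldots,p^\nu-1$ in $t$ and unit leading
coefficients, so they generate $\calO[[t]]$ modulo $t^{p^\nu}$. Thus $L$ takes all
its values in $\gotm$, which contradicts its surjectivity.
\end{proof}

\end{document}
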